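# The optimal power of high-dimensional anomaly detection with non-Gaussian data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider testing whether one $p$-dimensional observation has the same mean as $n$ reference observations when $p/n\to\phi\in(0,\infty)$. The covariance is unknown, and the data have independent non-Gaussian components in an unknown basis. For symmetric components consisting of a bounded variable plus Gaussian noise, and in an explicit range of $\phi$, we find the largest asymptotic power that any test can have against a Gaussian signal prior. It depends on the component law only through its excess kurtosis. It is attained by a shrinkage-regularized Hotelling statistic whose level is exact in finite samples. Shrinkers tuned to the Gaussian criterion generally fall short of it. A restriction on $\phi$ is necessary: when $n/p$ is a large constant, a nonquadratic test can exceed the formula.

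## 1. Introduction

Hotelling's $T^2$ loses power, and eventually ceases to exist, when the dimension is comparable to the sample size [4]. The standard repair replaces the inverse sample covariance by a ridge inverse [10, 21] or another spectral function [20]. Robinson and Latimer [26] studied this repair for anomaly detection, where the test sample is a single vector. For $p<n$ and a regular population spectrum, they found the spectral function with the best power under Gaussian data. For sub-Gaussian components they showed that the same function optimizes a Hanson–Wright lower bound on power.

This leaves open what the best power is for non-Gaussian data, and whether any shrinkage statistic attains it. There are three difficulties. First, the null variance of a quadratic form contains a kurtosis term, so the Gaussian criterion is not the true one. Second, the sample covariance is no longer sufficient. In fixed dimension, tests that estimate the independent components can beat Hotelling's test [23], and those components can be estimated from a number of samples linear in $p$ [2]. Third, local power reacts to a bounded amount of information about the test vector, so universality of spectra is too coarse to settle the question.

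Our contributions are as follows.

1. Theorem 5.2 gives the exact asymptotic power envelope over all tests. Its hypothesis covers every component law in our class once $p/n$ exceeds an explicit constant. It also covers every aspect ratio once the Gaussian part of the components is large enough.
2. Theorem 5.1 gives a data-driven shrinkage test that attains the envelope and has exact level for arbitrary i.i.d. data. Corollary 5.3 quantifies the loss from tuning to the Gaussian criterion.
3. Theorem 5.4 shows that the envelope formula fails for each of our component laws when $n/p$ is a large constant.

We require no edge or bulk regularity of the population spectrum.

Power envelopes in the proportional regime go back to work on sphericity [24]. Regularized Hotelling statistics for elliptical data are studied in [14]. For extensive-rank matrix denoising, [6] conjectures a related picture, in which spectral methods are optimal until the latent factors become recoverable. We borrow the truncated second-moment method for spiked models [25], Stein kernels and their connection to entropy [13, 19], rotation arguments for exact tests [17], and conformal calibration [8]. Entropic limit theorems for Gram matrices in a much thinner regime appear in [9].

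Section 2 previews the envelope. Section 3 states the model and the random matrix facts we use. Section 4 refines Ledoit–Péché theory, and Section 5 contains the main results. Auxiliary proofs are in the Supplementary Material.

## 2. Problem and preview of the optimal power

Given reference vectors $x_1,\dots,x_n$ and a test vector $y$ with common covariance $\Sigma$, we test $\mathcal H_0:\mathbb Ey=\mathbb Ex_1$. A shrinkage statistic has the form $(y-\bar x)'f(S)(y-\bar x)$, where $S$ is the sample covariance. Under $\mathcal H_1$ the mean shift has prior $N(0,p^{-1/2}\omega(\Sigma))$. The choices $\omega\equiv1$ and $\omega(\tau)=\tau$ are the isotropic and covariance-matched priors of [26].

Let $H$ be the limiting spectral law of $\Sigma$. Let $\nu$ be the companion Marčenko–Pastur law, whose Stieltjes transform $m$ solves
$$z=-\frac1{m(z)}+\phi\int\frac{\tau\,dH(\tau)}{1+\tau m(z)}.\tag{2.1}$$
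For a Lipschitz function $\beta$, define $q_\beta\in L^2(\nu)$ by
$$q_\beta(\lambda)=\phi\int\frac{\beta(\tau)\,dH(\tau)}{|1+\tau m(\lambda)|^2}\quad(\lambda>0),\qquad q_\beta(0)=0.\tag{2.2}$$
On $L^2(\nu)$ modulo constants we use the inner product
$$\langle f,g\rangle=\frac{\operatorname{Cov}_\nu(f,g)}{2\phi}.$$

Put $\beta_\omega(\tau)=\omega(\tau)/\tau$ and $q=q_{\beta_\omega}$, and let $q_1$ correspond to $\beta\equiv1$. If the components have excess kurtosis $\gamma_2$, we will show that the optimal power at level $\alpha$ is $\Phi(\Delta-z_\alpha)$. Here $z_\alpha$ is the upper normal quantile and
$$\boxed{\ \Delta^2=\langle q,q\rangle-\frac{\gamma_2\,\langle q,q_1\rangle^2}{1+\gamma_2\langle q_1,q_1\rangle}\ }\tag{2.3}$$
In the limit, the problem becomes one of detecting $q$ in Gaussian noise with covariance $I+\gamma_2\,q_1\otimes q_1$.

## 3. Background on random matrix theory

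**Assumption [Train].**

- [Train1] $x_i=Az_i$. The entries of the $z_i$ are i.i.d. copies of $W=(Y+\sigma g)/\sqrt{1+\sigma^2}$. Here $\sigma>0$, $g\sim N(0,1)$, and $Y$ is independent of $g$ and symmetric, with $\mathbb EY^2=1$ and $|Y|\le b$.
- [Train2] $A=\Sigma^{1/2}O$ and $\Sigma=R\Lambda R'$. The matrices $R,O$ are independent Haar orthogonal matrices, independent of the $z_i$. The matrix $\Lambda$ is deterministic and diagonal, with entries in $[\tau_-,\tau_+]\subset(0,\infty)$ and spectral law converging to $H$.
- [Train3] $p/n\to\phi\in(0,\infty)$.

The excess kurtosis $\gamma_2=(\mathbb EY^4-3)/(1+\sigma^2)^2$ can take any value in $(-2,\infty)$. The Haar matrices express ignorance of the eigenbasis and of the basis of independence. For rotation-invariant tests, [Train2] is equivalent to the model $x_i=\Sigma^{1/2}z_i$ of [26] with Haar eigenvectors. Setting the reference mean to zero only strengthens an upper bound on power, and our optimal test is translation invariant.

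We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm of a matrix or tensor. Constants $c,C$ do not depend on $p$. A $p\times N$ matrix with independent, centered, uniformly sub-Gaussian entries has norm at most $C(\sqrt p+\sqrt N)$ outside an event of exponentially small probability. We use this without comment.

For $z<0$ put
$$h_z(\lambda)=\frac{1}{z\,m(z)^2(\lambda-z)}.$$

**Theorem 3.1** (known results [3, 5, 18, 20, 27]). *Assume [Train], and let $X=[x_1,\dots,x_n]$ and $S=XX'/n$.*

*(a) The spectral law of $X'X/n$ converges to $\nu$, which has compact support. The function $m$ extends continuously to $\mathbb R\setminus\{0\}$, and $\nu$ has density $\operatorname{Im}m/\pi$ on $(0,\infty)$. The law $\nu$ is continuous in $(H,\phi)$ and, for fixed $\phi$, determines $H$.*

*(b) For $z<0$ and unit vectors $u$ depending only on $A$, in probability,*
$$u'(S-z)^{-1}u+z^{-1}u'(I+m(z)\Sigma)^{-1}u\to0.$$

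*(c) For $z,w<0$, in probability,*
$$p^{-1}\operatorname{tr}\big[\Sigma(S-z)^{-1}\Sigma(S-w)^{-1}\big]\to2\langle h_z,h_w\rangle.$$

Part (c) is the variance kernel of [20] in our notation.

## 4. Nonlinear shrinkage background and refinements

Let $\Xi$ be a $p\times N$ random matrix independent of $R$, with $p/N\to\phi$. For Lipschitz $\beta$ put
$$X=\Sigma^{1/2}\Xi,\qquad K=X'X/N,\qquad M=\Xi'\beta(\Sigma)\Xi/N.$$
The matrix $K$ is observable and $M$ is not. In an eigenbasis of $K$, with eigenvalues $\lambda_i$, define
$$(\mathcal D_\eta M)_{ij}=\frac{4\eta^2}{(\lambda_i-\lambda_j)^2+4\eta^2}\,M_{ij}.$$

Part (a) of the next lemma is a form of the Ledoit–Péché law [18]. Part (b) is an averaged version of the overlap estimates of [12, 22], without their regularity assumptions.

**Lemma 4.1.** *Let $\Xi$ have i.i.d. standard normal entries, and let $f$ be continuous.*

*(a) $N^{-1}\operatorname{tr}(Mf(K))\to\int q_\beta f\,d\nu$ in probability. The function $q_\beta$ is bounded, $\langle q_\beta,q_\beta\rangle\le\frac12\int\beta^2dH$, and*
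$$2\langle q_\beta,h_z\rangle=-\frac1z\int\frac{\tau\beta(\tau)}{1+\tau m(z)}\,dH(\tau).\tag{4.1}$$

*(b) $N^{-1}\|\mathcal D_\eta M-f(K)\|_F^2\le\|q_\beta-f\|^2_{L^2(\nu)}+C\eta+o_P(1)$.*

*(c) For any two Lipschitz functions $\beta,\tilde\beta$, the quantity $\langle q_\beta,q_{\tilde\beta}\rangle$ is continuous in $\phi$.*

*Proof.* See Section S.1. ∎

In particular $\langle q_1,q_1\rangle\le1/2$. Since $\gamma_2>-2$, the operator $I+\gamma_2q_1\otimes q_1$ is positive definite, and (2.3) says that
$$\Delta^2=\langle q,(I+\gamma_2q_1\otimes q_1)^{-1}q\rangle=\max_h\frac{\langle q,h\rangle^2}{\langle h,h\rangle+\gamma_2\langle q_1,h\rangle^2}.\tag{4.2}$$

The next result says that no function of the data correlates with the part of $M$ that shrinkage leaves unexplained.

**Theorem 4.2.** *Suppose that $\|\Xi\|\le C\sqrt p$ with probability tending to one, and that the relative entropy of $\Xi$ with respect to a standard Gaussian matrix is $o(p^2)$. Let $\tilde M$ be any symmetric, possibly randomized, function of $X$ with $\|\tilde M\|\le1$. Then, for continuous $f$,*
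$$N^{-1}\big|\operatorname{tr}[(M-f(K))\tilde M]\big|\le\|q_\beta-f\|_{L^2(\nu)}+o_P(1).$$

*Proof.* See Section S.2. ∎

## 5. Theoretical contributions

**Assumption [Test].** $y=\mu+Az_0$, where $z_0$ is an independent copy of $z_1$. Under $\mathcal H_0$, $\mu=0$. Under $\mathcal H_1$, given $A$ and the $z_i$, we have $\mu\sim N(0,p^{-1/2}\omega(\Sigma))$. The function $\omega$ is known, positive and Lipschitz on $[\tau_-,\tau_+]$.

Rejection probabilities are averaged over $R$, $O$ and $\mu$.

### 5.1. Significance level and the proposed test

Fix $L$ and put $r_l=1+1/l$ for $l\le L$. Set aside two groups of $\lfloor\sqrt n\rfloor$ reference vectors. Compute $\bar x$ and $S$ from the remaining vectors, which we call the fitting sample. Let
$$T_l(x)=p^{-1/2}(x-\bar x)'(S+r_l)^{-1}(x-\bar x),\qquad T=(T_1,\dots,T_L)'.$$

1. Let $\hat V$ be the sample covariance of $T(x)$ over the first held-out group.
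2. Choose a law $\hat H$ on $[\tau_-,\tau_+]$ whose companion law is nearest, in Lévy distance, to the spectral law of the centered, normalized Gram matrix of the fitting sample. With $\hat m$ the corresponding solution of (2.1), put
$$\hat d_l=\int\frac{\omega(\tau)\,d\hat H(\tau)}{r_l(1+\tau\hat m(-r_l))}.$$
3. Give $x$ the score $\hat d'\hat V^{+}T(x)$, where $\hat V^+$ is the pseudoinverse. Rank the score of $y$ among itself and the second held-out group, from largest to smallest, counting ties against $y$. Reject if this rank is at most $\alpha(\lfloor\sqrt n\rfloor+1)$.

The score is a shrinkage statistic with $f(\lambda)=p^{-1/2}\sum_l(\hat V^+\hat d)_l/(\lambda+r_l)$. It uses neither $H$ nor the law of $W$.

**Theorem 5.1.** *The test has level at most $\alpha$ whenever $x_1,\dots,x_n,y$ are i.i.d. Under [Train] and [Test], its power converges to $\Phi(\Delta_L-z_\alpha)$, where $\Delta_L\uparrow\Delta$ as $L\to\infty$.*

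*Proof.* The level follows from exchangeability of $y$ and the second held-out group.

For the power, condition on $A$ and the fitting sample. Put $Q_l=A'(S+r_l)^{-1}A$ and $h_l=h_{-r_l}$. Centering $S$ changes $Q_l$ by $O_P(1)$ in Frobenius norm, which affects none of the limits below. Also $|\bar x|=O_P(1)$, so $T_l(Az)$ differs negligibly from $p^{-1/2}z'Q_lz$.

These quadratic forms have covariances
$$p^{-1}\Big[2\operatorname{tr}Q_lQ_k+\gamma_2\sum_j(Q_l)_{jj}(Q_k)_{jj}\Big].$$
Each column of $O$ is uniform on the sphere. Theorem 3.1(b) and (4.1) therefore give $(Q_l)_{jj}\to2\langle q_1,h_l\rangle$ in probability. By boundedness and exchangeability, this convergence holds in mean square over $j$. With Theorem 3.1(c), the covariances converge to
$$V_{lk}=4\langle h_l,h_k\rangle+4\gamma_2\langle q_1,h_l\rangle\langle q_1,h_k\rangle.$$
This matrix is positive definite because $\nu$ has infinite support.

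The centered forms are jointly asymptotically normal, since the $Q_l$ have bounded norm [11]. They have bounded fourth moments, so $\hat V\to V$.

Under $\mathcal H_1$ we have $|\mu|=O_P(p^{1/4})$, so the cross terms in $T_l(y)$ vanish. The shift is
$$p^{-1/2}\mu'(S+r_l)^{-1}\mu\to d_l:=2\langle q,h_l\rangle>0,$$
again by Theorem 3.1(b) and (4.1). Theorem 3.1(a) and compactness give $\hat H\to H$, so $\hat d\to d$.

Hence the limiting power is $\Phi(\Delta_L-z_\alpha)$ with $\Delta_L^2=d'V^{-1}d$. This is the maximum in (4.2) restricted to the span of $h_1,\dots,h_L$. These spans are dense in $L^2(\nu)$, because a Stieltjes transform that vanishes at every $-r_l$ vanishes identically. ∎

By a diagonal argument, the power tends to $\Phi(\Delta-z_\alpha)$ if $L\to\infty$ slowly enough.

### 5.2. Detection power and optimal shrinkage

**Assumption [Hide].** At least one of the following holds, where $C_0$ is the absolute constant of Section S.3:
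$$\text{(i)}\quad\phi>1+b^2/\sigma^4,\qquad\qquad\text{(ii)}\quad\sigma^2>C_0\,b^2(1+1/\phi).$$

For example, if $Y=\pm1$ and $\sigma=1$, then $\gamma_2=-1/2$ and (i) reads $\phi>2$. Condition (ii) includes cases with $p<n$.

**Theorem 5.2** (power envelope). *Assume [Train], [Test] and [Hide]. Let $F_p(x_1,\dots,x_n,y)\in[0,1]$ be any tests, possibly depending on $\Lambda$, $\omega$ and the law of $W$. If $\limsup\mathbb E_0F_p\le\alpha$, then*
$$\limsup\mathbb E_1F_p\le\Phi(\Delta-z_\alpha).$$
*The test of Theorem 5.1 attains this bound when $L\to\infty$ slowly enough.*

The criterion maximized in [26] is $\langle q,h\rangle/\langle h,h\rangle^{1/2}$ in our coordinates, and its maximizer is $h=q$.

**Corollary 5.3.** *The maximizer in (4.2) is*
$$h=q-\frac{\gamma_2\langle q,q_1\rangle}{1+\gamma_2\langle q_1,q_1\rangle}\,q_1.$$
*The Gaussian choice $h=q$ has squared efficacy*
$$\frac{\langle q,q\rangle^2}{\langle q,q\rangle+\gamma_2\langle q,q_1\rangle^2}.$$
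*This is strictly less than $\Delta^2$ unless $\gamma_2\langle q,q_1\rangle=0$ or $\omega(\tau)/\tau$ is constant $H$-almost everywhere.*

*Proof.* Use the equality case of Cauchy–Schwarz in (4.2). By (4.1), $\beta\mapsto q_\beta$ is injective modulo constants, so $q$ is parallel to $q_1$ only if $\beta_\omega$ is constant. ∎

Thus Gaussian tuning remains optimal for the covariance-matched prior. For other priors with $\langle q,q_1\rangle\neq0$, its efficacy tends to zero as $\gamma_2\to\infty$, while $\Delta$ has a positive limit.

Assumption [Hide] cannot be removed.

**Theorem 5.4.** *Assume [Train] and [Test] with $\omega(\tau)=c\tau$. Let $f_W$ be the density of $W$, and put $J=\int(f_W'')^2/f_W$. Then*
$$\Delta\le\frac{c}{\sqrt{2+\gamma_2}}<\frac{c\sqrt J}2.$$
*For every $\varepsilon>0$ and all sufficiently small $\phi$, there is a test of exact level $\alpha$ whose power is asymptotically at least $\Phi(c\sqrt J/2-z_\alpha)-\varepsilon$.*

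*Proof.* See Section S.6. ∎

The proof of Theorem 5.2 needs three further results. Write $o_j$ for the columns of $O$, and $\operatorname{Sym}$ for symmetrization of a tensor.

**Lemma 5.5.** *Under [Train1] there are bounded functions $c_1,c_2$ such that, for smooth $\psi$ with bounded derivatives,*
$$\mathbb E[W\psi(W)-\psi'(W)]=\mathbb E[c_1(W)\psi''(W)]=\frac{\gamma_2}6\,\mathbb E\psi'''(W)+\mathbb E[c_2(W)\psi''''(W)].$$

*Proof.* The density $f=f_W$ is positive and satisfies $|f^{(j)}(x)|\le C_j(1+|x|)^jf(x)$. Also $-f'(x)/(xf(x))$ tends to a positive constant as $|x|\to\infty$.

The function $w_1=xf+f'$ is orthogonal to polynomials of degree at most 1. The function $w_2=w_1+\gamma_2f'''/6$ is orthogonal to those of degree at most 3. Define $c_1f$ as the twofold antiderivative of $w_1$, and $c_2f$ as the fourfold antiderivative of $w_2$.

By orthogonality, these antiderivatives can be taken from either end of the line. Each integration of a tail gains a factor $(1+|x|)^{-1}$, so $c_1$ and $c_2$ are bounded. Integration by parts gives the identities. ∎

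**Lemma 5.6** (the basis is hidden). *Assume [Train] and [Hide]. Let $Z$ be $p\times N$ with i.i.d. entries distributed as $W$, where $N\in\{n,n+1\}$, and let $\Xi=OZ$. For bounded $c$, $k\in\{3,5\}$ and every column index $a$,*
$$\mathbb E\Big\|\mathbb E\Big[\sum_jc(z_{ja})o_j^{\otimes k}\,\Big|\,\Xi\Big]\Big\|_F=O(p^{1-k/4}).\tag{5.1}$$
*Also*
$$\mathbb E\Big\|\mathbb E\Big[\sum_jo_j^{\otimes4}\,\Big|\,\Xi\Big]-\frac{3\operatorname{Sym}(I\otimes I)}{p+2}\Big\|_F\to0.\tag{5.2}$$
*Finally, the relative entropy of $\Xi$ with respect to a standard Gaussian matrix is $o(p^2)$.*

*Proof.* See Sections S.3 and S.4. ∎

The last ingredient concerns an auxiliary experiment. Fix $\varepsilon>0$. Keep the non-Gaussian reference sample and add $\lfloor\varepsilon n\rfloor-1$ independent $N(0,\Sigma)$ vectors. Replace $y$ by an independent Gaussian vector with covariance
$$\Sigma^{1/2}\big(I+p^{-1/2}\beta(\Sigma)\big)\Sigma^{1/2}.$$
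Let $\mathcal L_\beta$ be the likelihood ratio against $\beta=0$, with $R$ and $O$ integrated out.

**Proposition 5.7.** *Assume [Train] and [Hide]. Compute $q_\beta$ and $\langle\cdot,\cdot\rangle$ at the ratio $\phi/(1+\varepsilon)$. For $\beta$ in a fixed finite-dimensional space of Lipschitz functions, there are statistics $\mathcal T_\beta$, linear in $\beta$, such that under the null*
$$\log\mathcal L_\beta=\mathcal T_\beta-\tfrac12\langle q_\beta,q_\beta\rangle+o_P(1),\qquad\mathcal T_\beta\Rightarrow N(0,\langle q_\beta,q_\beta\rangle).$$

*Proof.* See Section S.5. ∎

**Proof of Theorem 5.2.** We deform the test vector into a Gaussian vector and track the rejection probability along the way.

*Step 1: smoothing.* Choose $\sigma_0<\sigma$ for which [Hide] still holds, and let $W^0$ be the corresponding component law. In distribution,
$$W=e^{-t_0}W^0+\sqrt{1-e^{-2t_0}}\,g,\qquad e^{-2t_0}=\frac{1+\sigma_0^2}{1+\sigma^2}.$$
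The excess kurtosis of $W^0$ is $\gamma_2e^{4t_0}$.

Decompose all $n+1$ noise vectors in this way. Let $\Xi^0=OZ^0$ collect their $W^0$ parts, and let $\xi^0$ be its test column. The rotated Gaussian parts are independent of $(O,Z^0)$.

Let $\iota\in\{0,1\}$ index the hypothesis, and let $\vartheta\sim N(0,p^{-1/2}\beta_\omega(\Sigma))$. Define $F(\xi)$ by averaging
$$F_p\big(x_1,\dots,x_n,\Sigma^{1/2}(\xi+\iota\vartheta)\big)$$
over $R$, $\vartheta$ and the Gaussian parts of the reference sample. Then $0\le F\le1$, and $F$ depends on $\xi$ and on the reference columns of $\Xi^0$.

Let $P_t$ be the Ornstein–Uhlenbeck semigroup in $\xi$, with generator $\mathscr L=\operatorname{Lap}-\xi\cdot\nabla$. Then
$$\mathbb E_\iota F_p=\mathbb E\,P_{t_0}F(\xi^0).$$
Put $D=p^{-1/2}\operatorname{Lap}$. For $t\ge t_0$ define
$$\varphi_{k,t}=e^{2kt}D^kP_tF,\qquad u_k=\mathbb E\varphi_{k,t}(\xi^0).$$
Since $D\mathscr L=\mathscr LD-2D$, we have $\partial_t\varphi_{k,t}=\mathscr L\varphi_{k,t}$.

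Bessel's inequality for Hermite polynomials gives, pointwise,
$$\|\nabla^lP_tF\|_F\le\sqrt{l!}\,(e^{2t}-1)^{-l/2}.$$
The matrix $I/\sqrt p$ has unit Frobenius norm, so
$$\|\nabla^l\varphi_{k,t}\|_F\le C_{k,l}\,e^{-lt}.\tag{5.3}$$

We also need a sharper dependence on $k$. Let $\mathsf g$ be the standard normal density on $\mathbb R^p$. The density of $N(0,(1+2a)I)$ equals $\sum_ka^k\operatorname{Lap}^k\mathsf g/k!$. The likelihood ratios for two values $a,a'$ have inner product $(1-4aa')^{-p/2}$ in $L^2(\mathsf g)$. Comparing coefficients gives
$$\int\frac{(\operatorname{Lap}^k\mathsf g)^2}{\mathsf g}=2^kk!\,p(p+2)\cdots(p+2k-2).$$
Moving the derivatives onto the Gaussian kernel therefore yields
$$\limsup_p\sup_{t\ge t_0}|u_k|\le(1-e^{-2t_0})^{-k}\sqrt{2^kk!}.\tag{5.4}$$

*Step 2: a closed system of equations.* Condition on $O$ and the reference columns. Apply Lemma 5.5, for $W^0$, in each coordinate of the test vector. With $\varphi=\varphi_{k,t}$,
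$$\mathbb E\mathscr L\varphi(\xi^0)=-\frac{\gamma_2e^{4t_0}}6\,\mathbb E\Big[\nabla^4\varphi\cdot\sum_jo_j^{\otimes4}\Big]-\mathbb E\Big[\nabla^5\varphi\cdot\sum_jc_2(z^0_{j0})o_j^{\otimes5}\Big].$$

The derivative tensors are functions of $\Xi^0$. We may thus condition on $\Xi^0$ and use (5.1)–(5.3). Since $\nabla^4\varphi\cdot\operatorname{Sym}(I\otimes I)=pD^2\varphi$, we obtain, uniformly in $t\ge t_0$,
$$\frac{du_k}{dt}=-\frac{\gamma_2}2e^{-4(t-t_0)}u_{k+2}+o(1)\,e^{-4t}.$$
In the variable $s=e^{-4(t-t_0)}\in[0,1]$ this reads
$$u_k'(s)=\frac{\gamma_2}8\,u_{k+2}(s)+o(1),\qquad u_0(1)=\mathbb E_\iota F_p.\tag{5.5}$$

Let $\Psi_p(\iota,\rho)$ be the rejection probability of $F_p$ when the test vector is Gaussian with $\beta=\iota\beta_\omega+\rho$. The heat equation gives the initial values
$$u_k(0)=(2\partial_\rho)^k\Psi_p(\iota,0).$$

*Step 3: the limit.* Fix $\varepsilon>0$. In this step, compute $q$, $q_1$ and $\Delta$ at the ratio $\phi/(1+\varepsilon)$. Begin with a subsequence along which $\mathbb E_1F_p$ approaches its limit superior.

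The test $F_p$ is also a test in the experiment of Proposition 5.7. By the asymptotic representation theorem [29, Chapter 15], there are a further subsequence and a test $\bar F$ on the Euclidean space $\operatorname{span}\{q,q_1\}$ such that
$$\Psi_p(\iota,\rho)\to\Psi(\iota,\rho):=\int\bar F\,dN(\iota q+\rho q_1,I).$$
Every $\rho$-derivative of $\Psi_p$ is locally bounded uniformly in $p$, by the same Hermite bound. So the derivatives converge as well.

By (5.4), (5.5) and the Arzelà–Ascoli theorem, we may also assume that $u_k\to U_k$ uniformly for every $k$. The limits satisfy $U_k'=\gamma_2U_{k+2}/8$. By (5.4),
$$\sup_{[0,1]}|U_0^{(j)}|\le C_1^{\,j}\sqrt{(2j)!}\le(2C_1)^jj!.$$
Hence $U_0$ is real analytic on $[0,1]$, and
$$U_0^{(j)}(0)=(\gamma_2/2)^j\,\partial_\rho^{2j}\Psi(\iota,0).$$

The function
$$s\mapsto\int\bar F\,dN(\iota q,\;I+s\gamma_2\,q_1\otimes q_1)$$
is also real analytic on $[0,1]$, because the covariance stays positive definite. By the heat equation it has the same derivatives at $0$. The two functions therefore coincide, whatever the sign of $\gamma_2$. At $s=1$ we get
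$$\mathbb E_\iota F_p\to\int\bar F\,dN(\iota q,\;I+\gamma_2\,q_1\otimes q_1),\qquad\iota=0,1.$$

The Neyman–Pearson lemma and (4.2) bound the limiting power by $\Phi(\Delta-z_\alpha)$. Finally, let $\varepsilon\to0$ and use Lemma 4.1(c). ∎

**Remark 5.8.** We do not locate the exact aspect ratio at which the formula stops being the envelope. Skewed components and components with no Gaussian part are also outside Theorem 5.2.

---

# Supplementary Material

## S.1. Proof of Lemma 4.1

By rotation invariance, take $\Sigma$ diagonal. With $\xi_j\in\mathbb R^N$ the independent rows of $\Xi$,
$$K=\frac1N\sum_j\tau_j\xi_j\xi_j',\qquad M=\frac1N\sum_j\beta(\tau_j)\xi_j\xi_j'.$$

Fix $z=\lambda+i\eta$ with $\eta>0$. Let $\mathcal R=(K-z)^{-1}$, and let $\mathcal R_j$ be the resolvent with row $j$ removed. Then
$$\mathcal R\xi_j=\frac{\mathcal R_j\xi_j}{1+\tau_j\xi_j'\mathcal R_j\xi_j/N}.$$
The denominator has modulus at least $\eta/|z|$. Quadratic forms in $\xi_j$ concentrate about normalized traces, and removing one row changes such traces by $o_P(1)$. Therefore
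$$N^{-1}\operatorname{tr}M\mathcal R\to\phi\int\frac{\beta m}{1+\tau m}\,dH.\tag{S.1}$$

Put $a_k(z)=\phi\int\beta^k|1+\tau m|^{-2}dH$. The imaginary part of (S.1) shows that
$$N^{-1}\operatorname{tr}\mathcal RM\mathcal R^*\to a_1\operatorname{Im}m/\eta.$$
Now expand the first factor $M$ in $\operatorname{tr}M\mathcal RM\mathcal R^*$, and separate row $j$ from the second factor. This gives
$$N^{-1}\operatorname{tr}M\mathcal RM\mathcal R^*\to\frac{a_1^2\operatorname{Im}m}{\eta}+a_2|m|^2.\tag{S.2}$$

*Part (a).* We have $-CK\preceq M\preceq CK$. So (S.1) is the Stieltjes transform of a measure $q_\beta\nu$ with $|q_\beta(\lambda)|\le C\lambda$. Stieltjes inversion gives (2.2).

Since $\int q_\beta d\nu=\phi\int\beta\,dH$, identity (4.1) follows from (S.1). The variance bound follows from Cauchy–Schwarz and
$$N^{-1}\big\|M-(N^{-1}\operatorname{tr}M)I\big\|_F^2\to\phi\int\beta^2dH.$$

*Part (b).* A residue calculation gives
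$$\operatorname{tr}(M\mathcal D_\eta M)=\frac\eta\pi\int_{\mathbb R}\operatorname{tr}M\mathcal RM\mathcal R^*\,d\lambda.$$
On the event that $\|\Xi\|\le C\sqrt p$, we may integrate (S.2) by dominated convergence.

The imaginary part of (2.1) gives
$$\phi\int\frac{\tau^2|m|^2}{|1+\tau m|^2}\,dH\le1.$$
Hence $a_2|m|^2\le C/(1+\lambda^2)$ for $\eta\le1$, and the second term of (S.2) contributes $O(\eta)$.

The first term contributes $I_\eta=\pi^{-1}\int a_1^2\operatorname{Im}m\,d\lambda$. Here $a_1$ is the ratio of the Poisson integrals of $q_\beta\nu$ and $\nu$. Cauchy–Schwarz therefore gives $I_\eta\le\int q_\beta^2d\nu$.

Finally, $\mathcal D_\eta$ is self-adjoint, satisfies $\mathcal D_\eta^2\preceq\mathcal D_\eta$, and fixes $f(K)$. Thus
$$0\le N^{-1}\|\mathcal D_\eta M-f(K)\|_F^2\le I_\eta+C\eta-2\int q_\beta f\,d\nu+\int f^2d\nu+o_P(1).$$
This proves (b).

*Part (c).* Letting $f\to q_\beta$ in the last display gives
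$$I_\eta\le\int q_\beta^2\,d\nu\le I_\eta+C\eta,$$
with $C$ locally uniform in $\phi$. For fixed $\eta$, the quantity $I_\eta$ is continuous in $\phi$. Polarization completes the proof. ∎

## S.2. Proof of Theorem 4.2

Talagrand's inequality [28] couples $\Xi$ to a standard Gaussian matrix $G$ with $\mathbb E\|\Xi-G\|_F^2=o(p^2)$. Both matrices have norm $O(\sqrt p)$ with probability tending to one.

Consequently, normalized traces of polynomials in $K$, $M$ and bounded deterministic matrices have their Gaussian limits. By polynomial approximation, Lemma 4.1(b) holds for $\Xi$. It remains to prove, for fixed $\eta$, that
$$\operatorname{tr}[(M-\mathcal D_\eta M)\tilde M]=o_P(p).\tag{S.3}$$

*Reduction to a commutator.* In the eigenbasis of $K$, define the skew-symmetric matrix
$$E_{ij}=\frac{(\lambda_i-\lambda_j)\tilde M_{ij}}{(\lambda_i-\lambda_j)^2+4\eta^2}.$$
Then $\|E\|_F\le\sqrt N/(4\eta)$, and the left side of (S.3) equals $\operatorname{tr}M[K,E]$.

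Put $S=XX'/N$, $\mathcal K=XEX'/N$ and $\theta(\tau)=\beta(\tau)/\tau$. Since $M=X'\theta(\Sigma)X/N$, this trace equals
$$\Gamma=\operatorname{tr}\big(\theta(\Sigma)[S,\mathcal K]\big).$$
The matrices $S$ and $\mathcal K$ are functions of $(X,\tilde M)$. On the event $\|S\|\le C$ we have $\|\mathcal K\|_F^2\le C_\eta p$.

*Concentration in the Gaussian model.* Let $\mathbb Q$ be the model with Gaussian $\Xi$, using the same rule to draw $\tilde M$ from $X$. Given $(X,\tilde M)$, the matrix $R$ has Haar density proportional to $e^{-N\mathcal E/2}$, where $\mathcal E=\operatorname{tr}\Sigma^{-1}S$.

Write $r_i$ for the columns of $R$, and put $s_{ij}=r_i'Sr_j$ and $\kappa_{ij}=r_i'\mathcal Kr_j$. Let $L_{ij}$ be the derivative along the rotation $\dot r_i=r_j$, $\dot r_j=-r_i$. Then
$$\Gamma=-2\sum_{i<j}(\theta(\tau_i)-\theta(\tau_j))s_{ij}\kappa_{ij},\qquad L_{ij}\mathcal E=2(\tau_i^{-1}-\tau_j^{-1})s_{ij}.$$
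Also $L_{ij}\kappa_{ij}=0$, because $\mathcal K$ is skew-symmetric.

Define the vector field
$$\mathcal V=-\sum_{i<j}\frac{\theta(\tau_i)-\theta(\tau_j)}{\tau_i^{-1}-\tau_j^{-1}}\,\kappa_{ij}L_{ij},$$
omitting terms with $\tau_i=\tau_j$. It is divergence free, and $\mathcal V\mathcal E=\Gamma$. The difference quotients are bounded, so $\|\mathcal V\theta(\Sigma)\|_F\le C\|\mathcal K\|_F$. Hence $|\mathcal V\Gamma|\le C_\eta p$ when $\|S\|\le C$.

Integration by parts under the conditional law gives
$$\tfrac N2\,\mathbb E[\Gamma e^{t\Gamma}]=t\,\mathbb E[(\mathcal V\Gamma)e^{t\Gamma}].$$
Thus $\log\mathbb Ee^{t\Gamma}\le C_\eta t^2$, and for every $\delta>0$,
$$\mathbb Q\big(\|S\|\le C,\ |\Gamma|>\delta p\big)\le2e^{-c_\eta\delta^2p^2}.$$

*Change of measure.* Under the actual law $\mathbb P$, the relative entropy of $(R,\Xi,\tilde M)$ with respect to $\mathbb Q$ is $o(p^2)$. For any event $B$,
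$$\mathbb P(B)\le\frac{\mathrm{KL}(\mathbb P\|\mathbb Q)+\log2}{\log(1/\mathbb Q(B))}.$$
This proves (S.3). Apply Cauchy–Schwarz to the remaining term $\mathcal D_\eta M-f(K)$, and let $\eta\to0$. ∎

## S.3. The tensor bounds in Lemma 5.6

Put $\zeta=o_1+io_2$. It suffices to prove
$$\mathbb E\big\|\mathbb E[c(z_{1a})o_1^{\otimes k}\mid\Xi]\big\|_F=O(p^{-k/4}),\qquad\mathbb E\big\|\mathbb E[\zeta^{\otimes4}\mid\Xi]\big\|_F=o(p^{-1}).\tag{S.4}$$
Indeed, given $\Xi$, the columns of $O$ together with the corresponding rows of $Z$ are exchangeable. The first bound then gives (5.1). The second gives (5.2), through the identity
$$\sum_{j\ne l}\operatorname{Re}(o_j+io_l)^{\otimes4}=(2p+4)\sum_jo_j^{\otimes4}-6\operatorname{Sym}(I\otimes I).$$

By Jensen's inequality, we may prove (S.4) after conditioning on more information. Rescale $\Xi$ so that
$$\Xi=O\mathbf Y/\sigma+G,$$
where $\mathbf Y$ has i.i.d. entries distributed as $Y$, and $G$ is an independent standard Gaussian matrix. Let $\mathbf Y_\circ$ be the first two rows of $\mathbf Y$. Let $\mathbf Y_-$ be $\mathbf Y$ with those rows set to zero, and put $O_\circ=(o_1,o_2)$. Note that $z_{1a}$ is a function of $o_1$ and $\Xi$.

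**Case (i).** Reveal $\mathbf Y_-$ and $O\mathbf Y_-$. Then $O_\circ$ is a uniform orthonormal pair in a known subspace of dimension $d\ge p-N$, and it is independent of $\mathbf Y_\circ$.

What remains of the data is $O_\circ\mathbf Y_\circ/\sigma+G$. Let $\ell(O_\circ,\mathbf Y_\circ)$ be its likelihood ratio against $G$. Let $\mathcal Y$ be the event $\|\mathbf Y_\circ\|^2\le(1+\delta)N$, whose complement has exponentially small probability.

For a tensor $\Theta$ depending on $O_\circ$ and the data, a change of measure gives
$$\mathbb E\big\|\mathbb E[\Theta1_{\mathcal Y}\mid\text{data}]\big\|_F=\mathbb E_G\big\|\mathbb E_{O_\circ,\mathbf Y_\circ}[\ell\,\Theta1_{\mathcal Y}]\big\|_F.\tag{S.5}$$
We bound the right side by its $L^2$ norm. Mark an independent copy of $(O_\circ,\mathbf Y_\circ)$ with a tilde, and put $u=O_\circ'\tilde O_\circ$. Then
$$\mathbb E_G[\ell\tilde\ell]=e^{\mathcal A},\qquad\mathcal A=\operatorname{tr}(\mathbf Y_\circ'u\tilde{\mathbf Y}_\circ)/\sigma^2.$$
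On $\tilde{\mathcal Y}$, Hoeffding's lemma gives
$$\mathbb E_{\mathbf Y_\circ}e^{(1+\delta)\mathcal A}\le\exp\Big\{\frac{(1+\delta)^3b^2N\|u\|_F^2}{2\sigma^4}\Big\}.$$

The $2\times2$ matrix $u$ has density proportional to $\det(I-uu')^{(d-5)/2}$. So $\bar u=\sqrt d\,u$ has density at most $C\exp\{-(d-5)\|\bar u\|_F^2/(2d)\}$. Condition (i) says that $b^2N/(\sigma^4(p-N))$ has a limit below one. For small $\delta$, it follows that
$$\|\bar u\|_F^k\,e^{\mathcal A}\,1_{\mathcal Y}1_{\tilde{\mathcal Y}}$$
is uniformly integrable for every $k$, uniformly in $d$.

For $\Theta=c(z_{1a})o_1^{\otimes k}$, the square of (S.5) is at most
$$\|c\|_\infty^2\,\mathbb E\big[|u_{11}|^ke^{\mathcal A}1_{\mathcal Y}1_{\tilde{\mathcal Y}}\big]=O(p^{-k/2}).$$

For $\Theta=\zeta^{\otimes4}$, it is at most
$$d^{-2}\,\mathbb E\big[w(\bar u)^4e^{\mathcal A}1_{\mathcal Y}1_{\tilde{\mathcal Y}}\big],\qquad w(u)=u_{11}+u_{22}+i(u_{21}-u_{12}).$$
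The matrices $\bar u$ and $\mathbf Y_\circ\tilde{\mathbf Y}_\circ'/\sqrt N$ converge to independent standard Gaussian matrices. Along any subsequence with $N/d\to a$, the expectation therefore tends to
$$\mathbb E\big[w(\bar u)^4e^{a\|\bar u\|_F^2/(2\sigma^4)}\big],\qquad\bar u\text{ standard Gaussian}.$$
This vanishes, because a planar rotation of $\bar u$ preserves the weight and multiplies $w^4$ by an arbitrary phase. Thus (S.4) holds.

**Case (ii).** Put $\epsilon=b/\sigma$; taking $C_0\ge1$, we have $\epsilon\le1$. Reveal $\mathbf Y_-$ and $\det O$. On the revealed component of the orthogonal group, the posterior log-density of $O$ is, up to a constant,
$$\frac1\sigma\operatorname{tr}(\Xi'O\mathbf Y_-)+\sum_{j=1}^2\sum_a\Upsilon(o_j'\Xi_a),\qquad\Upsilon(w)=\log\mathbb E\,e^{wY/\sigma-Y^2/(2\sigma^2)}.$$
The function $\Upsilon$ is even, with $0\le\Upsilon''\le\epsilon^2$ and $|\Upsilon'(w)|\le\epsilon^2|w|$.

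Along a geodesic $Oe^{tB}$, with $B$ skew-symmetric, the second derivative of the log-density is at most
$$\big(\|\Xi\mathbf Y_-'\|/\sigma+4\epsilon^2\|\Xi\|^2\big)\|B\|_F^2.$$
Put $v=\epsilon^2(1+N/p)$. Outside an event of exponentially small probability, the bracket is at most $C(v+\sqrt v)p$, with $C$ absolute. Choose $C_0$ so that (ii) makes this at most $p/8$.

The Ricci curvature of $SO(p)$ in this metric is $(p-2)/4$. By the Bakry–Émery criterion [1, Section 4.4], the posterior satisfies logarithmic Sobolev and Poincaré inequalities with constant $C/p$.

The posterior is invariant under $\zeta\mapsto i\zeta$. So $\zeta$, $\zeta^{\otimes2}$ and $\zeta^{\otimes3}$ have posterior mean zero. In the rest of this section, expectations are under the posterior.

For an independent posterior draw $\tilde o_1$, Lipschitz concentration gives $\mathbb E|o_1'\tilde o_1|^k\le Cp^{-k/2}$. The first bound in (S.4) follows, because
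$$\big\|\mathbb E[c(z_{1a})o_1^{\otimes k}]\big\|_F^2\le\|c\|_\infty^2\,\mathbb E|o_1'\tilde o_1|^k.$$

For the second bound, apply the Poincaré inequality successively to tensors of orders 1, 2 and 3. For every symmetric tensor $\Theta$ of order 3, this gives
$$\mathbb E|\Theta\cdot\zeta^{\otimes3}|^2\le Cp^{-3}\|\Theta\|_F^2.$$
By duality, $\|\mathbb E[\zeta_j\zeta^{\otimes3}]\|_F^2\le Cp^{-3}\,\mathbb E|\zeta_j|^2$. Summing over the coordinates $j$ gives $\|\mathbb E\zeta^{\otimes4}\|_F^2\le Cp^{-3}$. ∎

## S.4. The entropy bound in Lemma 5.6

Return to the normalization $\Xi=OZ$. Put $h(x)=x+f_W'(x)/f_W(x)$, applied entrywise, and
$$\Xi_t=e^{-t}\Xi+\sqrt{1-e^{-2t}}\,G.$$
The score of $\Xi_t$ relative to the Gaussian law is $e^{-t}\mathbb E[Oh(Z)\mid\Xi_t]$. By de Bruijn's identity, the relative entropy equals
$$\int_0^\infty e^{-2t}I_t\,dt,\qquad I_t=\mathbb E\big\|\mathbb E[Oh(Z)\mid\Xi_t]\big\|_F^2\le Np\,\mathbb Eh(W)^2.$$
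By dominated convergence, it suffices to show that $I_t=o(p^2)$ for each $t>0$.

Let $\Psi$ be a bounded matrix-valued function with $\mathbb E\|\Psi(\Xi_t)\|_F^2\le1$. Put $\bar\Psi(\Xi)=\mathbb E[\Psi(\Xi_t)\mid\Xi]$. Write $\nabla_a$ for differentiation in column $a$. Since $\mathbb E[h(W)\psi(W)]=\mathbb E[W\psi(W)-\psi'(W)]$, Lemma 5.5 gives
$$\mathbb E[\Psi(\Xi_t)\cdot Oh(Z)]=\sum_a\mathbb E[\nabla_a^2\bar\Psi_a\cdot\Theta_a],\qquad\Theta_a=\mathbb E\Big[\sum_jc_1(z_{ja})o_j^{\otimes3}\,\Big|\,\Xi\Big].$$

Bessel's inequality gives
$$\sum_a\mathbb E\|\nabla_a^2\bar\Psi_a\|_F^2\le2(e^{2t}-1)^{-2}.$$
Also $\|\Theta_a\|_F\le C\sqrt p$ always, so (5.1) gives $\mathbb E\|\Theta_a\|_F^2\le Cp^{3/4}$. Apply Cauchy–Schwarz and take the supremum over $\Psi$. We obtain $I_t\le C_tNp^{3/4}=o(p^2)$. ∎

## S.5. Proof of Proposition 5.7

Let $k=\lfloor\varepsilon n\rfloor$ and $N=n+k$. Collect all observations in $X=\Sigma^{1/2}\Xi$. Rotate the $k$ Gaussian columns, including the test column, by an independent Haar matrix that is then revealed.

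The test vector becomes $Xv$, where $v$ is a known uniform unit vector in the corresponding $k$ coordinates. Under the null, $v$ is independent of $(R,\Xi)$. By Lemma 5.6, Theorem 4.2 applies to $\Xi$.

*An exponential moment.* Let $\Pi$ project onto these $k$ coordinates. For a symmetric matrix $B$, define
$$B^\circ=\Pi B\Pi-\frac{\operatorname{tr}\Pi B}k\,\Pi,\qquad\mathcal T(B)=\frac{N\,v'B^\circ v}{2\sqrt p},\qquad[B,\tilde B]=\frac{N^2\operatorname{tr}(B^\circ\tilde B^\circ)}{2pk^2}.$$
Uniformly over $\|B\|\le C$, the law of $\mathcal T(B)$ approaches $N(0,[B,B])$. This follows by writing $v$ as a normalized Gaussian vector and applying Lyapunov's theorem.

Concentration on the sphere makes $\mathcal T(B)$ uniformly sub-Gaussian. Hence, uniformly,
$$\mathbb E_v\,e^{\mathcal T(B)}=e^{[B,B]/2}+o(1).\tag{S.6}$$
Write $\mathcal E(B)=\exp\{\mathcal T(B)-[B,B]/2\}$. Then (S.6) gives
$$\mathbb E_v[\mathcal E(B)\mathcal E(\tilde B)]=e^{[B,\tilde B]}+o(1).\tag{S.7}$$

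*The likelihood ratio given $\Sigma$.* Expanding the Gaussian likelihood ratio $\ell$ gives
$$\log\ell=\frac{Nv'Mv-\operatorname{tr}\beta(\Sigma)}{2\sqrt p}-\frac{\operatorname{tr}\beta(\Sigma)^2}{4p}+o_P(1).$$
The $k$ columns are Gaussian, so
$$\frac Nk\operatorname{tr}\Pi M-\operatorname{tr}\beta(\Sigma)=O_P(1),\qquad[M,M]\to\frac12\int\beta^2dH.$$

Replace $M$ by zero on the negligible event $\|\Xi\|>C\sqrt p$, so that its norm is bounded. Then $\ell/\mathcal E(M)\to1$ in probability. The variables $\mathcal E(M)$ are uniformly integrable with mean tending to one, and $\mathbb E\ell=1$. So $\ell-\mathcal E(M)\to0$ in $L^1$, and
$$\mathcal L_\beta=\mathbb E[\mathcal E(M)\mid X,v]+o_{L^1}(1).$$

*Integrating out $\Sigma$.* Choose uniformly bounded continuous functions $f_p\to q_\beta$ in $L^2(\nu)$, linear in $\beta$, and put $\hat M=f_p(K)$. Let the convergence be slow enough for the limits established with fixed $f$ to apply.

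In the Gaussian model $K$ is orthogonally invariant, so
$$\|\hat M^\circ\|_F^2=\frac{k^2}N\operatorname{Var}_\nu(q_\beta)+o_P(N).$$
The coupling in Section S.2 transfers this limit to $\Xi$. Thus $[\hat M,\hat M]\to\langle q_\beta,q_\beta\rangle$.

Let $M_2$ be a conditionally independent copy of $M$ given $X$. Both $\hat M^\circ$ and $M_2^\circ$ are bounded randomized functions of $X$. Theorem 4.2 gives
$$[M-\hat M,\hat M]\to0,\qquad[M-\hat M,M_2]\to0.$$
Since $(M_2,X)$ and $(M,X)$ have the same law, both $[M,\hat M]$ and $[M,M_2]$ converge to $\langle q_\beta,q_\beta\rangle$.

All these brackets are bounded, so (S.7) gives
$$\mathbb E\big(\mathbb E[\mathcal E(M)\mid X,v]-\mathcal E(\hat M)\big)^2=\mathbb E\big[e^{[M,M_2]}-2e^{[M,\hat M]}+e^{[\hat M,\hat M]}\big]+o(1)\to0.$$
The proposition follows with $\mathcal T_\beta=\mathcal T(\hat M)$. ∎

## S.6. Proof of Theorem 5.4

Here $q=cq_1$. With $x=\langle q_1,q_1\rangle\le1/2$,
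$$\Delta^2=\frac{c^2x}{1+\gamma_2x}\le\frac{c^2}{2+\gamma_2}.$$

Since $\int(x^2-1)f_W''(x)\,dx=2$, Cauchy–Schwarz gives $J\ge4/(2+\gamma_2)$. Equality would force $f_W''=a(x^2-1)f_W$ with $a>0$. Then $f_W$ would be the positive ground state of a harmonic oscillator, hence Gaussian. This is impossible because $Y$ is bounded and nondegenerate.

Approximate $f_W''/f_W$ in $L^2(f_W)$ by an even $\psi\in C_c^\infty$. We can thereby make $\mathbb E\psi''(W)/\operatorname{sd}\psi(W)$ as close to $\sqrt J$ as we wish.

*Estimating the components.* Let $k\ge4$ be the least order above two at which the cumulant $\kappa_k$ of $W$ is nonzero. It is even, and
$$\mathbb E(u'z)^k=(k-1)!!\,|u|^k+\kappa_k\sum_iu_i^k.\tag{S.8}$$
Fix a small $\delta>0$. Choose a bounded Lipschitz $\chi$ with $|\mathbb E\chi(u'z)-\mathbb E(u'z)^k|\le\delta$ for all $|u|\le2$.

Let $S_0$ be the uncentered second-moment matrix of the fitting sample, and let $\operatorname{avg}$ denote the average over that sample. Select a matrix $B$, with rows $b_j'$, such that
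$$\|BS_0B'-I\|\le\delta,\qquad\max_j\big|\operatorname{avg}\chi(b_j'x_i)-\mathbb E\chi(W)\big|\le\delta.$$
Take $B=0$ if there is none.

For small $\phi$, with probability tending to one,
$$\|\operatorname{avg}z_iz_i'-I\|\le\delta,\qquad\sup_{|u|\le2}\big|\operatorname{avg}\chi(u'z_i)-\mathbb E\chi(u'z)\big|\le\delta.$$
For the second bound, symmetrization and contraction bound the mean of the supremum by $C_\chi\sqrt\phi$, and bounded differences give concentration.

On this event $A^{-1}$ is feasible. For any feasible $B$, the matrix $U=BA$ satisfies $\|UU'-I\|=O(\delta)$. By (S.8), its rows satisfy $\sum_iu_{ji}^k=1+O(\delta)$. They therefore lie within $O(\sqrt\delta)$ of distinct signed coordinate vectors. Since $\psi$ is even, we may relabel and change signs so that every row of $U-I$ has norm $O(\sqrt\delta)$.

*The test.* Use the score $p^{-1/2}\sum_j\psi(b_j'x)$, calibrated by its rank as in Section 5.1. The level is exact.

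Under either hypothesis, $\tilde z=A^{-1}y$ has i.i.d. symmetric coordinates. Their law is that of $W$, plus $N(0,c/\sqrt p)$ under $\mathcal H_1$. These laws satisfy a Poincaré inequality with a uniform constant [7]. Conditionally on $U$,
$$\operatorname{Var}\Big(p^{-1/2}\sum_j[\psi(u_j'\tilde z)-\psi(\tilde z_j)]\Big)\le\frac Cp\,\mathbb E\big|U'\psi'(U\tilde z)-\psi'(\tilde z)\big|^2\le\frac Cp\|U-I\|_F^2=O(\delta).$$
The second inequality uses the Lipschitz property of $\psi'$ and the fact that the $\psi'(\tilde z_j)$ are independent and centered.

Thus the centered score is within $O(\sqrt\delta)$ in $L^2$ of a sum that converges to $N(0,\operatorname{Var}\psi(W))$. A Taylor expansion shows that its mean increases under $\mathcal H_1$ by
$$\frac c{2p}\sum_j|u_j|^2\,\mathbb E\psi''(u_j'z)+o(1)=\frac c2\,\mathbb E\psi''(W)+O(\sqrt\delta)+o(1).$$
Choosing $\psi$, then $\delta$, then $\phi$ completes the proof. ∎

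## References

1. G. Anderson, A. Guionnet and O. Zeitouni (2010). *An Introduction to Random Matrices.* Cambridge University Press.
2. A. Auddy and M. Yuan. Large dimensional independent component analysis: statistical optimality and computational tractability. arXiv:2303.18156.
3. Z. Bai, B. Miao and G. Pan (2007). On asymptotics of eigenvectors of large sample covariance matrix. *Ann. Probab.* 35.
4. Z. Bai and H. Saranadasa (1996). Effect of high dimension: by an example of a two sample problem. *Statist. Sinica* 6.
5. Z. Bai and J. Silverstein (2010). *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed. Springer.
6. J. Barbier, F. Camilli, J. Ko and K. Okajima. On the phase diagram of extensive-rank symmetric matrix denoising beyond rotational invariance. arXiv:2411.01974.
7. J.-B. Bardet, N. Gozlan, F. Malrieu and P.-A. Zitt (2018). Functional inequalities for Gaussian convolutions of compactly supported measures. *Bernoulli* 24.
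8. S. Bates, E. Candès, L. Lei, Y. Romano and M. Sesia (2023). Testing for outliers with conformal p-values. *Ann. Statist.* 51.
9. S. Bubeck and S. Ganguly. Entropic CLT and phase transition in high-dimensional Wishart matrices. arXiv:1509.03258.
10. L. Chen, D. Paul, R. Prentice and P. Wang (2011). A regularized Hotelling's $T^2$ test for pathway analysis in proteomic studies. *J. Amer. Statist. Assoc.* 106.
11. R. Bhansali, L. Giraitis and P. Kokoszka (2007). Convergence of quadratic forms with nonvanishing diagonal. *Statist. Probab. Lett.* 77.
12. X. Ding, Y. Li and F. Yang (2024). Eigenvector distributions and optimal shrinkage estimators for large covariance and precision matrices. Preprint.
13. M. Fathi (2021). Higher-order Stein kernels for Gaussian approximation. *Studia Math.* 256.
14. L. Feng, L. Zhou and X. Wang. Elliptical regularized Hotelling testing for high dimensional data. arXiv:2606.25942.
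15. A. Knowles and J. Yin (2017). Anisotropic local laws for random matrices. *Probab. Theory Related Fields* 169.
16. O. Ledoit and M. Wolf. Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions. arXiv:1406.6085.
17. J. Läuter (1996). Exact $t$ and $F$ tests for analyzing studies with multiple endpoints. *Biometrics* 52.
18. O. Ledoit and S. Péché (2011). Eigenvectors of some large sample covariance matrix ensembles. *Probab. Theory Related Fields* 151.
19. M. Ledoux, I. Nourdin and G. Peccati (2015). Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25.
20. H. Li, A. Aue and D. Paul. High-dimensional general linear hypothesis tests via non-linear spectral shrinkage. arXiv:1810.02043.
21. H. Li, A. Aue, D. Paul, J. Peng and P. Wang (2020). An adaptable generalization of Hotelling's $T^2$ test in high dimension. *Ann. Statist.* 48.
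22. Z. Lin and G. Pan. Eigenvector overlaps in large sample covariance matrices and nonlinear shrinkage estimators. arXiv:2404.18173.
23. K. Nordhausen, H. Oja and D. Paindaveine (2009). Signed-rank tests for location in the symmetric independent component model. *J. Multivariate Anal.* 100.
24. A. Onatski, M. Moreira and M. Hallin (2013). Asymptotic power of sphericity tests for high-dimensional data. *Ann. Statist.* 41.
25. A. Perry, A. Wein, A. Bandeira and A. Moitra (2018). Optimality and sub-optimality of PCA I: spiked random matrix models. *Ann. Statist.* 46.
26. B. D. Robinson and V. Latimer. Spectrally robust covariance shrinkage for Hotelling's $T^2$ in high dimensions. arXiv:2502.02006.
27. J. Silverstein and S.-I. Choi (1995). Analysis of the limiting spectral distribution of large dimensional random matrices. *J. Multivariate Anal.* 54.
28. M. Talagrand (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* 6.
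29. A. van der Vaart (1998). *Asymptotic Statistics.* Cambridge University Press.

The regularity conditions that we avoid are those of [15]. The estimator $\hat H$ in Section 5.1 follows the minimum-distance idea of [16].
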